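\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Var}{\mathsf V}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\UU}{\mathbb U}
\newcommand{\TT}{\mathbb T}
\newcommand{\cont}{\operatorname{c}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Strong nonfinite basability is not local]{Strong nonfinite basability
of finite semirings is not a local property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$ we construct two finite additively idempotent semirings
with the same identities in $n$ variables, one finitely based and the
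other strongly nonfinitely based. Hence no list of forbidden algebras
with boundedly many generators describes strong nonfinite basability.
The examples come from semirings $A(G)$ attached to finite loopless
digraphs. We prove that $A(G)$ is strongly nonfinitely based exactly
when $G$ has a directed cycle, although all these semirings lie in one
finitely based subvariety of a finitely generated variety.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By an \emph{ai-semiring} we mean an algebra $(S,+,\cdot)$ whose
addition is a semilattice operation and whose multiplication is
associative and distributes over addition from the left and from the
right. The signature is $\{+,\cdot\}$ throughout, and $\Var(A)$ is the
variety generated by $A$. An algebra or a variety is \emph{finitely
based} when finitely many of its identities imply the others. A finite
ai-semiring $A$ is \emph{strongly nonfinitely based} when there is no
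finitely based finite ai-semiring $B$ with $A\in\Var(B)$.

The notion comes from semigroup theory; see Volkov~\cite{Volkov}. It
is a relative of inherent nonfinite basability, which Sapir~\cite{Sapir}
described completely for finite semigroups. Gusev, Sapir and
Volkov~\cite{GSV} showed that the two notions differ for finite
semigroups. Among ai-semirings, the basic example is the three-element
semiring $S_7=\{1,a,0\}$. In it, $1$ is a multiplicative identity, $0$
is a multiplicative zero, $a^2=0$, and distinct elements have sum $0$.
Jackson, Ren and Zhao~\cite{JRZ} proved that $S_7$ is nonfinitely based.
Yue and Shao~\cite{YS} and Wang, Yin and Wang~\cite{WYW} then proved
that it is strongly nonfinitely based. On the other side, Shao, Ren and
Gao~\cite{SRG} studied a nonfinitely based ai-semiring that is not
strongly nonfinitely based. Jackson~\cite{Jhard} showed that
recognizing the finitely based finite ai-semirings is NP-hard.

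The next task is to find all strongly nonfinitely based finite
ai-semirings. The property passes from $A$ to every finite $B$ with
$A\in\Var(B)$, so one would like a list of basic obstructions, headed
by $S_7$. Our main theorem shows that no such list can consist of
algebras with boundedly many generators, even if the list is infinite.

\begin{theorem}\label{thm:main}
For every positive integer $n$ there are finite ai-semirings $A_n$ and
$B_n$ such that
\begin{enumerate}[$(1)$]
\item $A_n$ and $B_n$ satisfy the same identities in at most $n$ variables;
\item $B_n$ is finitely based;
\item $A_n$ is strongly nonfinitely based.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:nolist}
Let $\mathcal K$ be a class of ai-semirings, each generated by at most
$n$ elements. Then the condition that $\Var(A)$ contain a member of
$\mathcal K$ does not characterize the strongly nonfinitely based finite
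ai-semirings $A$. In particular, no finite list of forbidden finite
ai-semirings characterizes them.
\end{corollary}

\begin{proof}
Whether an $n$-generated algebra belongs to a variety depends only on
the identities of that variety in $n$ variables. So $\Var(A_n)$ and
$\Var(B_n)$ contain the same members of $\mathcal K$.
\end{proof}

The theorem rests on the following dichotomy.

\begin{theorem}\label{thm:digraph}
There is a finitely based ai-semiring variety $\VV_\infty$, contained
in a variety generated by a finite ai-semiring, with the following
property. To every finite loopless digraph $G$ one can assign a finite
$A(G)\in\VV_\infty$ so that $A(G)$ is strongly nonfinitely based if and
only if $G$ has a directed cycle.
\end{theorem}

For comparison, \cite[Theorem~1.1]{YS} gives more than strong nonfinite
basability of $S_7$. It implies that \emph{every} variety between
$\Var(S_7)$ and a finitely generated ai-semiring variety is nonfinitely
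based. When $G$ has a directed cycle, the corresponding assertion for
$A(G)$ is false, because of $\VV_\infty$. Thus the interval property
in~\cite{YS} is strictly stronger than strong nonfinite basability. We
do not obtain a description of all strongly nonfinitely based finite
ai-semirings, and we do not decide whether they can be recognized by an
algorithm.

The identities used in~\cite{YS,WYW} hold in a given semiring just
because it is finite. Our argument has two stages instead. Starting from
the theorem on $S_7$, we first find laws that hold in every finitely
based finite ai-semiring whose variety contains a fixed three-element
algebra. We then combine these laws with finiteness to obtain an
identity that cannot be derived from identities in few variables. Both
stages use graphs of large girth and chromatic number. The use of sparse
graphs and hypergraphs against finite bases follows~\cite{JRZ}, and an
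encoding of digraphs in nilpotent ai-semirings, different from ours,
appears in~\cite{Jhard}.

Section~\ref{sec:prelim} translates identities into statements about
languages. Section~\ref{sec:construction} constructs the semirings, and
Section~\ref{sec:fb} proves the finite basis theorem for their
varieties. Section~\ref{sec:laws} derives the laws just mentioned.
Theorem~\ref{thm:digraph} is proved in Section~\ref{sec:cycles} and
Theorem~\ref{thm:main} in Section~\ref{sec:main}.
Section~\ref{sec:further} gives a descending chain of strongly
nonfinitely based varieties and removes the assumption of additive
idempotence.

\section{Preliminaries}\label{sec:prelim}

For general facts on varieties we refer to~\cite{BS}. We need
Birkhoff's result~\cite{Birkhoff} that, for a locally finite variety of
finite signature and a fixed $n$, the identities in at most $n$
variables follow from finitely many of them. We also need the theorem
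of Erd\H{o}s~\cite{Erdos} that there are finite graphs with arbitrarily
large girth and chromatic number.

An ai-semiring is ordered by $a\le b\iff a+b=b$, and both operations
are monotone. Every identity is equivalent to finitely many
\emph{inequalities}
\begin{equation}\label{eq:ineq}
 w\le u_1+\cdots+u_r\qquad(r\ge1)
\end{equation}
in the same variables, where $w,u_1,\ldots,u_r$ are nonempty words. A
word is \emph{linear} if no letter is repeated in it. To
\emph{linearize}~\eqref{eq:ineq}, give each occurrence of a variable in
$w$ its own copy of that variable. On the right, replace each variable
of $w$ by the sum of its copies and expand. The result is equivalent
to~\eqref{eq:ineq}, as one sees by substituting sums in one direction
and identifying variables in the other.

The set of letters of a word $u$ is its \emph{content} $\cont(u)$. Its
\emph{parity vector} records the number of occurrences of each letter
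modulo $2$. Let $Z=\{1,-1,\infty\}$ be the flat extension of the
two-element group: $\infty$ is a multiplicative zero, and distinct
elements have sum $\infty$.

\subsection{Syntactic semirings}

Let $\Delta$ be a finite alphabet and $M\subseteq\Delta^+$. The finite
nonempty subsets of $\Delta^+$ form an ai-semiring under union and
setwise product. Identify $U$ and $U'$ when
\[
 \alpha U\beta\subseteq M\iff\alpha U'\beta\subseteq M
 \qquad\text{for all }\alpha,\beta\in\Delta^*.
\]
The quotient $S(M)$ is the \emph{syntactic semiring} of $M$, in the
sense of Pol\'ak~\cite{Polak}. It is finite when $M$ is regular.

A \emph{test into $M$} consists of two words $\alpha,\beta\in\Delta^*$
and, for each variable, a finite nonempty subset of $\Delta^+$, whose
members are the \emph{values} of that variable. A \emph{reading} of a
word $u$ is obtained by replacing each occurrence of a variable by one
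of its values, independently of the other occurrences, and placing the
result between $\alpha$ and $\beta$. We call $\alpha$, $\beta$ and the
chosen values the \emph{pieces} of the reading. The test \emph{accepts}
$u$ if all readings of $u$ lie in $M$, and \emph{rejects} $u$ otherwise.
The definition of $S(M)$ gives the following at once.

\begin{lemma}\label{lem:test}
The semiring $S(M)$ satisfies~\eqref{eq:ineq} if and only if every test
into $M$ that accepts $u_1,\ldots,u_r$ also accepts $w$.
\end{lemma}

\subsection{Closed languages}

Let $B$ be an ai-semiring. Say that $M\subseteq\Delta^+$ is
\emph{$n$-closed for $B$} if the following holds for every
inequality~\eqref{eq:ineq} of $B$ in at most $n$ variables and every
substitution $\sigma$ of words from $\Delta^+$ for its variables: if
all $\sigma(u_i)$ lie in $M$, then so does $\sigma(w)$. Say that $M$ is
\emph{closed for $B$} if it is $n$-closed for all $n$. By
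Lemma~\ref{lem:test}, $M$ is closed for $B$ whenever $S(M)\in\Var(B)$.

\begin{lemma}\label{lem:local}
If $B$ is finitely based, then there is an $n$ such that every language
that is $n$-closed for $B$ is closed for $B$.
\end{lemma}

\begin{proof}
Take a finite basis of $B$, relative to the ai-semiring axioms,
consisting of inequalities with linear left sides. Let $n$ exceed the
number of variables in each of them by at least $2$, and let $M$ be
$n$-closed. Suppose that~\eqref{eq:ineq} belongs to the basis and that a
test into $M$ accepts all $u_i$. Since $w$ is linear, any reading of $w$
has the form $\alpha\sigma(w)\beta$, where $\sigma$ selects one value for
each variable. All the words $\alpha\sigma(u_i)\beta$ lie in $M$.
Multiply~\eqref{eq:ineq} by a new variable for each nonempty word among
$\alpha,\beta$. Then $n$-closedness gives $\alpha\sigma(w)\beta\in M$.
Hence $S(M)$ satisfies the basis, so $S(M)\in\Var(B)$.
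\end{proof}

\section{Semirings of patterns}\label{sec:construction}

A \emph{pattern} is a triple $\XX=(V,E,F)$, where $V$ is a finite set of
\emph{vertices} and $E,F\subseteq V\times V$. A digraph $G=(V,E)$ is
regarded as the pattern in which $F$ is equality.

Let $s,d,t$ be three further letters, called \emph{markers}. The
\emph{skeleton} of a word over $V\cup\{s,d,t\}$ is obtained by erasing
its vertices. A word with empty skeleton is \emph{unmarked}. A word is
\emph{live} if its skeleton can be obtained from $sdtt$ by erasing zero
or more letters; there are twelve such skeletons. If a live word has a
factor $psq$ with $p,q\in V$, then $(p,q)$ is its \emph{label}. Other
live words have no label. Let $L(\XX)$ consist of
\begin{enumerate}[$(1)$]
\item all words that are not live;
\item all words with skeleton $dtt$;
\item all words with skeleton $sd$ and a label in $F$;
\item all words with skeleton $sdt$ and a label in $E$.
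\end{enumerate}
This language is regular, so $S(\XX)=S(L(\XX))$ is a finite ai-semiring.

A \emph{morphism} $\XX\to\YY$ is a pair $(\lambda,\rho)$ of maps between
the vertex sets such that $(p,q)\mapsto(\lambda p,\rho q)$ sends the
relations $E$ and $F$ of $\XX$ into the corresponding relations of
$\YY$. Let $\UU$ be the pattern on $\{0,1,2\}$ in which $E$ contains
every pair except $(1,1)$, and $F$ contains every pair except $(2,2)$.
Write $\YY^\circ$ for the direct product $\YY\times\UU$, with relations
defined coordinatewise. For a finite loopless digraph $G$, put
\[
 A(G)=Z\times S(G^\circ).
\]

\begin{lemma}\label{lem:morphism}
For every pattern $\XX$ we have $S(\XX)\in\Var(S(\UU))$. If there is a
morphism $\XX\to\YY$, then $S(\XX)\in\Var(S(\YY^\circ))$.
\end{lemma}

\begin{proof}
Given a morphism $(\lambda,\rho)$, replace each vertex $v$ by the
two-letter word $\rho(v)\lambda(v)$ and fix the markers. This
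substitution preserves skeletons and the absence of a label, and it
turns a label $(p,q)$ into $(\lambda p,\rho q)$. So it maps the language
of the first pattern into that of the second.

Suppose that an inequality fails in $S(\XX)$. Some test accepts its
right-hand words and has a reading $\omega\notin L(\XX)$ of its left
side. There is a morphism $\XX\to\UU$ that keeps $\omega$ outside
$L(\UU)$. Indeed, if $\omega$ has skeleton $sdt$ and label
$(p,q)\notin E$, put $\lambda p=\rho q=1$ and let all other values of
$\lambda$ and $\rho$ be $0$. If it has skeleton $sd$ and label
$(p,q)\notin F$, use $2$ in place of $1$. Otherwise use the constant
maps $0$. Composing the test with the substitution shows that the
inequality fails in $S(\UU)$. Pairing this morphism with a morphism to
$\YY$ shows in the same way that it fails in $S(\YY^\circ)$.
\end{proof}

An \emph{alternating sequence of length $k$} in $\XX$ is a sequence of
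pairs $(p_1,q_1),\ldots,(p_k,q_k)$ in $E$ such that
$(p_{i+1},q_i)\in F$ for $i<k$. For a positive integer $h$, call $\XX$
\emph{$h$-admissible} if it has no alternating sequence of length $h+1$.
Call it \emph{$\infty$-admissible} if $E\cap F=\varnothing$. The first
condition implies the second. Both pass from $\YY$ to $\XX$ along a
morphism $\XX\to\YY$.

For $1\le h\le\infty$, let $\VV_h$ be the variety generated by $Z$ and
all $S(\XX)$ with $\XX$ an $h$-admissible pattern. For finite $h$, let
$\TT_h=(\{0,\ldots,h\},<,\ge)$.

\begin{proposition}\label{prop:generated}
For finite $h$ we have $\VV_h=\Var(Z\times S(\TT_h^\circ))$. Moreover,
\[
 \VV_h\subseteq\VV_\infty\subseteq\Var(Z\times S(\UU)).
\]
\end{proposition}

\begin{proof}
The pattern $\TT_h$ is $h$-admissible, and hence so is $\TT_h^\circ$.
Let $\XX$ be $h$-admissible. As in the Gallai--Roy theorem, let $\rho q$
be the greatest length of an alternating sequence whose last pair ends
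in $q$. Let $\lambda p$ be the greatest $\rho q$ with $(p,q)\in F$. In
each case take $0$ when there is nothing to maximize. Then
$\lambda p<\rho q$ on $E$ and $\lambda p\ge\rho q$ on $F$, so we have a
morphism $\XX\to\TT_h$. The assertions now follow from
Lemma~\ref{lem:morphism}.
\end{proof}

\subsection{Identities of the semirings}

The next lemma is the reason for requiring $E$ and $F$ to be disjoint.

\begin{lemma}\label{lem:exclusion}
Let $\XX$ be $\infty$-admissible.
\begin{enumerate}[$(1)$]
\item Suppose that $\alpha x\beta$ is live, $x$ contains a marker, and
$x'$ is nonempty and unmarked. Then $\alpha x\beta$ and $\alpha x'\beta$
do not both lie in $L(\XX)$.
\item Suppose that a test into $L(\XX)$ accepts $u$ and that a variable
has an unmarked value. Then every live reading of $u$ gives an unmarked
value to every occurrence of that variable.
\end{enumerate}
\end{lemma}

\begin{proof}
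Suppose that both words in (1) lie in $L(\XX)$. They are live, so their
skeletons are two different words among $dtt$, $sd$, $sdt$. Each
contains $d$, and therefore $d$ occurs in $\alpha$ or in $\beta$. If it
occurs in $\beta$, the two skeletons have the same number of letters
$t$, which is impossible. If it occurs in $\alpha$, the skeletons must
be $sdt$ and $sd$, and the two words have the same label. This label
lies in $E\cap F$, a contradiction. Part (2) follows by changing the
value of one occurrence.
\end{proof}

Suppose that words $u$ and $u'$ are written as
\[
 u=g_0b_1g_1\cdots b_kg_k,\qquad u'=g_0'b_1g_1'\cdots b_kg_k',
\]
where $g_i$ is empty exactly when $g_i'$ is empty. Call the $g_i$ the
\emph{gaps} of $u$. Let $\overline u$ be obtained from $u$ by replacing
each gap by its fifth power. Let $u*u'$ be obtained from $u$ by
replacing each $g_i$ by the gap $g_i(g_i')^2g_i^2$.

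\begin{lemma}\label{lem:identities}
The variety $\VV_\infty$ satisfies
\begin{gather}
 xyz\le x+y+z,\label{eq:three}\\
 x^5\approx x^7,\qquad (xy)^5\approx x^5y^5,\qquad
 a^5x^5y^5b^5\approx a^5y^5x^5b^5,\label{eq:five}\\
 \overline{u*u'}\le\overline u+\overline{u'},\label{eq:union}
\end{gather}
where in~\eqref{eq:union} the $b_j$ and the nonempty gaps of $u$ and
$u'$ are distinct variables.
\end{lemma}

\begin{proof}
These laws hold in $Z$ by inspection. Let $\XX$ be $\infty$-admissible.

For~\eqref{eq:three}, suppose that $\alpha x_i\beta\in L(\XX)$ for
$i=1,2,3$ and that $\alpha x_1x_2x_3\beta$ is live. Each
$\alpha x_i\beta$ is then live and contains $d$, so $d$ occurs in
$\alpha\beta$. A live word has at most two markers on each side of $d$.
Hence some $x_i$ is unmarked, and all three are unmarked by
Lemma~\ref{lem:exclusion}(1). Thus $\alpha x_1x_2x_3\beta$ has the same
skeleton and the same label, if any, as $\alpha x_1\beta$ or as
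$\alpha x_3\beta$. So it lies in $L(\XX)$.

Inequality~\eqref{eq:union}, and each direction of each identity
in~\eqref{eq:five}, has the form $v\le\sum_l v_l$ with the following
features. All its words are divided into gaps by the same variables
$b_1,\ldots,b_k$, with $k=0$ for~\eqref{eq:five}. Every variable in a
gap of any of them occurs at least five times in $v$. Every variable in
the $i$th gap of $v$ occurs in the $i$th gap of some $v_l$. Finally,
corresponding gaps of $v$ and $v_1$ are both empty, or both have length
at least five and have the same first variable and the same last
variable.

Let a test accept all $v_l$, and take a live reading of $v$. It has at
most four markers, so every gap variable has an unmarked value. Suppose
that the reading gives a marked value to some occurrence in a gap. Give
that value to one occurrence of the same variable in the same gap of a
suitable $v_l$. Keep the values of the $b_j$, and use unmarked values
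elsewhere. This is a live reading of $v_l$, contrary to
Lemma~\ref{lem:exclusion}(2). So all gaps are read as unmarked words.
Now read $v_1$ with the same values for the $b_j$ and at the two ends of
each gap, and with unmarked values elsewhere. The two readings have the
same skeleton and the same label, if any. Hence the reading of $v$ lies
in $L(\XX)$.
\end{proof}

\begin{lemma}\label{lem:powers}
If nonempty words $g$ and $g'$ have the same content, parity vector,
first letter and last letter, then~\eqref{eq:five} implies
$g^5\approx(g')^5$.
\end{lemma}

\begin{proof}
The word $g^5$ equals the product, in order, of the fifth powers of the
letters of $g$. Each such power equals its own cube. If $a$ and $b$ are
the first and last letters, we may therefore replace $g$ by
$a\cdot agb\cdot b$. The factors arising from $agb$ can be permuted
freely. Their product thus depends only on the content and parity vector
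of $agb$.
\end{proof}

\section{A finite basis theorem}\label{sec:fb}

\begin{theorem}\label{thm:fb}
The variety $\VV_h$ is finitely based for every $h$ with
$1\le h\le\infty$.
\end{theorem}

\begin{proof}
Throughout, ``admissible'' means $h$-admissible, and ``bounded'' means
bounded in terms of $h$ alone. Let $\WW$ be the variety defined by the
identities of $\VV_h$ in at most $n$ variables. Here $n\ge14$ is chosen
to exceed the bounded number of variables used in Step~3. The variety
$\VV_h$ is locally finite by Proposition~\ref{prop:generated}, so $\WW$
is finitely based. It satisfies~\eqref{eq:three} and~\eqref{eq:five},
and~\eqref{eq:union} for $k\le4$.

Suppose that $\WW\ne\VV_h$. Then some inequality~\eqref{eq:ineq} with
$w$ linear holds in $\VV_h$ and fails in $\WW$. Put
\[
 D=\{v:\WW\models v\le u_1+\cdots+u_r\},
\]
so that $u_i\in D$ for all $i$, and $w\notin D$. We shall find an
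admissible pattern $\XX$ and a test into $L(\XX)$ that accepts every
$u_i$ and rejects $w$. By Lemma~\ref{lem:test} this is a contradiction.

\smallskip\noindent
\textbf{Step 1.} A source of tests.
The parity vector of $w$ lies in the affine hull over $\mathbb F_2$ of
the parity vectors of the $u_i$. Otherwise an assignment in $\{1,-1\}$
would give all $u_i$ one value and $w$ the other,
and~\eqref{eq:ineq} would fail in $Z$. Hence some product $w^*$ of an
odd number of the $u_i$ has the parity vector of $w$. As $w$ is linear,
$\cont(w)\subseteq\cont(w^*)$. Also $(w^*)^5\in D$ by~\eqref{eq:three}.
We obtain the following principle.

\begin{enumerate}
\item[$(*)$] Let $v\notin D$ have the content and parity vector of $w$,
and let $v_1,\ldots,v_l\in D$. Suppose that these words are written as
products of factors drawn from a list of fewer than $n$ words. Regard
the members of the list as distinct variables. Then there are an
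admissible $\YY$ and a test into $L(\YY)$ that accepts every $v_j$ and
rejects $v$.
\end{enumerate}

To prove it, take a new variable $z$ and consider
\[
 v\le(z^2vz^2)^5+v_1+\cdots+v_l.
\]
On substituting $w^*$ for $z$, the first summand becomes equal in $\WW$
to $(w^*)^5$, by Lemma~\ref{lem:powers}. Since $v\notin D$, the
inequality fails in $\WW$. It has at most $n$ variables, so it fails in
$\VV_h$. It holds in $Z$, and therefore fails in $S(\YY)$ for some
admissible $\YY$. This proves $(*)$.

\smallskip\noindent
\textbf{Step 2.} At most four special letters.
For $P\subseteq\cont(w)$, obtain $w_P$ from $w$ by raising each letter
outside $P$ to the fifth power. Choose a minimal $P$ with
$w_P\notin D$. Suppose that $P$ contains five letters $a_1,\ldots,a_5$.
Apply $(*)$ to $w_P$ and the five words $w_{P\setminus\{a_j\}}$, using
as factors the $a_j$ and the at most six segments of $w_P$ around them.
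Take a reading of $w_P$ outside $L(\YY)$. It is live, so it gives some
$a_j$ an unmarked value. Repeating this value five times changes neither
the skeleton nor the label. Thus the test rejects
$w_{P\setminus\{a_j\}}$, a contradiction. Hence $|P|\le4$.

Put $Y=\cont(w)\setminus P$. Call a word \emph{regular} if it is a word
over $\cont(w)$ with at most four occurrences of letters of $P$. Such a
word has a unique expression $g_0b_1g_1\cdots b_kg_k$ with $b_j\in P$
and gaps $g_i\in Y^*$. Its \emph{shape} is the sequence
$(b_1,\ldots,b_k)$ together with the set of indices of its nonempty
gaps. The number of shapes is bounded. The first and last letters of
the nonempty gaps are called \emph{end letters}. Put
\[
 D_0=\{u:u\text{ is regular and }\overline u\in D\}.
\]
By~\eqref{eq:three}, every regular member of $D$ lies in $D_0$.
By~\eqref{eq:five}, $\overline w$ equals $w_P$ in $\WW$, so
$\overline w\notin D$. By~\eqref{eq:union}, the members of $D_0$ of a
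given shape are closed under $*$. For each shape $\pi$ occurring in
$D_0$ we can therefore choose $u_\pi\in D_0$ of that shape with the
following property: each gap of $u_\pi$ contains every letter that
occurs in the corresponding gap of a member of $D_0$ of shape $\pi$.

\smallskip\noindent
\textbf{Step 3.} A bounded set of witnesses.
Let $\ell=2h+1$ if $h$ is finite, and $\ell=2$ otherwise. Call two
$\ell$-tuples of members of $D_0$ \emph{similar} if corresponding
members have the same shape, and the same equalities hold among the end
letters of their members and of $w$. The number of similarity classes is
bounded. Choose one tuple from each class. Let $\mathcal F$ consist of
the members of the chosen tuples and the words $u_\pi$.

Partition $Y$ as follows. Each end letter of a word in
$\mathcal F\cup\{w\}$ forms a class by itself. Two other letters lie in
the same class if, in every gap of every word in $\mathcal F\cup\{w\}$,
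either neither occurs or both occur with the same parity. The number of
classes is bounded. For a class $C$, let $z_C$ be the product of its
letters in some order. For each nonempty gap $g$ under consideration,
with first letter $a$ and last letter $b$, choose
$\varepsilon_C\in\{1,2\}$ so that
\[
 g'=z_{\{a\}}^2\Bigl(\prod_{C\subseteq\cont(g)}z_C^{\varepsilon_C}\Bigr)z_{\{b\}}^2
\]
has the parity vector of $g$. For $u\in\mathcal F\cup\{w\}$, obtain
$\widehat u$ by replacing each nonempty gap $g$ by $(g')^5$. By
Lemma~\ref{lem:powers}, $\widehat u$ equals $\overline u$ in $\WW$.

Apply $(*)$ with the letters of $P$ and the words $z_C$ as factors. Take
$v=\widehat w$. As the $v_j$, take the words $\widehat u$ for
$u\in\mathcal F$ and, for each $a\in P$, the word obtained from
$\widehat w$ by replacing $a$ by $a^5$. The latter words lie in $D$ by
the minimality of $P$. We obtain an admissible $\YY$, a test into
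$L(\YY)$ with outer pieces $\alpha,\beta$, and a reading
$\omega\notin L(\YY)$ of $\widehat w$.

Let $c_a$ be the value that $\omega$ gives to $a\in P$. It contains a
marker, by the repetition argument of Step~2. Each $z_C$ occurs at least
five times in $\widehat w$, so it has an unmarked value. Fix one, and
call it $c_C$. Call a reading of a word $\widehat u$ \emph{plain} if it
gives each $a\in P$ the value $c_a$ and gives unmarked values to all
occurrences of the $z_C$.

\smallskip\noindent
\textbf{Step 4.} The pattern $\XX$.
Replace every occurrence of a vertex in $\alpha$, $\beta$ and the $c_a$
by its own new letter, obtaining $\alpha'$, $\beta'$ and $c_a'$. Let $V$
consist of these new letters and the letters of $Y$. For a regular word
$u$, let $\theta(u)$ be obtained by replacing each $a\in P$ by $c_a'$
and placing the result between $\alpha'$ and $\beta'$. Let $E$ be the
set of labels of the words $\theta(u)$ with $u\in D_0$ and skeleton
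$sdt$. Define $F$ likewise with skeleton $sd$, and put $\XX=(V,E,F)$.

The shape of $u$ determines the skeleton of $\theta(u)$ and whether
$\theta(u)$ has a label. It also determines where each entry of the
label comes from: the left entry is a specified new letter or the last
letter of a specified gap, and the right entry is a specified new letter
or the first letter of a specified gap. For $u\in\mathcal F\cup\{w\}$,
every plain reading of $\widehat u$ has the skeleton of $\theta(u)$, and
it has a label exactly when $\theta(u)$ does. We prove three assertions.

\smallskip
(i) \emph{If $u\in D_0$, then $\theta(u)\in L(\XX)$.}
Let $\pi$ be the shape of $u$. The plain readings of $\widehat{u_\pi}$
lie in $L(\YY)$. So $\theta(u)$ is not live, or has skeleton $dtt$, or
has a label and skeleton $sd$ or $sdt$. In the last case use the
definitions of $E$ and $F$.

\smallskip
(ii) \emph{The pattern $\XX$ is admissible.}
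Define maps $\lambda,\rho$ from $V$ to the vertices of $\YY$. Both send
a new letter to the vertex that it replaced. For $y\in C$, let
$\lambda y$ and $\rho y$ be the last and first letters of $c_C$. Suppose
that $u\in\mathcal F$ and that $\theta(u)$ has label $(p,q)$. Then the
plain reading of $\widehat u$ using the values $c_C$ has label
$(\lambda p,\rho q)$, and it lies in $L(\YY)$.

A failure of admissibility in $\XX$ is an alternating sequence of length
$h+1$, or a pair in $E\cap F$ when $h=\infty$. It is therefore exhibited
by the labels arising from an $\ell$-tuple of members of $D_0$. The
chosen similar tuple also exhibits a failure. Applying
$(\lambda,\rho)$ to its labels gives a failure in $\YY$, which is
impossible.

\smallskip
(iii) \emph{If $\omega$ is plain, then $\theta(w)\notin L(\XX)$.}
Suppose otherwise. The word $\theta(w)$ has the skeleton of $\omega$, so
it is live and its skeleton is not $dtt$. Hence it has the same skeleton
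and label as $\theta(u)$ for some $u\in D_0$. By considering the tuple
similar to $(u,\ldots,u)$, we may take $u\in\mathcal F$. Choose a plain
reading of $\widehat u$ as follows. If an entry $y$ of the label belongs
to $Y$, give the relevant occurrence of $z_{\{y\}}$ the value that
$\omega$ uses for that entry. The two entries never come from the same
gap, so these choices are independent. This reading has the skeleton and
label of $\omega$. It therefore lies outside $L(\YY)$, although the test
accepts $\widehat u$.

\smallskip\noindent
\textbf{Step 5.} The required test.
Define a test into $L(\XX)$ with outer pieces $\alpha',\beta'$. Give
$a\in P$ the single value $c_a'$, give $y\in Y$ the single value $y$,
and give all other variables the value $ss$. A word that is not regular
has no live reading. So the test accepts every $u_i$, by (i). If
$\omega$ is plain, it rejects $w$ by (iii), and we are done.

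Otherwise $\omega$ gives a marked value $c$ to an occurrence of some
$z_C$. Choose $y\in C$, and give $y$ a second value, namely the skeleton
of $c$. The reading of $w$ that uses this value is live, because its
skeleton is obtained from that of $\omega$ by erasing letters. By (ii)
and Lemma~\ref{lem:exclusion}(2), the modified test rejects $w$.

Suppose that some live reading of some $u_i$ uses the second value. Then
$u_i$ is regular, say of shape $\pi$, and that value is used in one of
its gaps. The corresponding gap of $u_\pi$ contains $y$, so the
corresponding gap of $\widehat{u_\pi}$ contains $z_C$. Change a plain
reading of $\widehat{u_\pi}$ by giving the value $c$ to one such
occurrence. The result is live, contrary to
Lemma~\ref{lem:exclusion}(2) for $\YY$. Hence no new reading of any
$u_i$ is live, and the modified test still accepts every $u_i$.
\end{proof}

\section{Laws of finitely based semirings}\label{sec:laws}

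In this section $B$ is a finitely based finite ai-semiring with
$Z\in\Var(B)$, and $e$ is a multiplicative idempotent of $B$. The first
lemma is the only place where we use the theorem of~\cite{YS,WYW} that
no finite ai-semiring whose variety contains $S_7$ is finitely based.

\begin{lemma}\label{lem:absorb}
For all $x,y\in eBe$ we have $xy\le e+x+y$.
\end{lemma}

\begin{proof}
Let $b\in eBe$. In $B\times Z$, put $z=(b,-1)$ and $z^0=(e,1)$. These
two elements generate the subsemiring of all sums $\sum_{k\in K}z^k$,
where $K$ is a finite nonempty set of nonnegative integers. Suppose that
$z^k\le z$ holds only for $k=1$. Then $z^k\le z^0$ holds only for $k=0$.
So such a sum equals $z$ only for $K=\{1\}$, and equals $z^0$ only for
$K=\{0\}$. Sending $z^0$ to $1$, $z$ to $a$, and all other sums to $0$
is then a homomorphism onto $S_7$. This gives $S_7\in\Var(B)$, which is
impossible.

The inequality $z^0\le z$ fails in the second coordinate. Hence
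$b^k\le b$ for some $k\ge2$. With $b=e+x+y$ we obtain $xy\le b^k\le b$.
\end{proof}

\begin{proposition}\label{prop:crossing}
If $x,y,x',y'\in B$ and $ex'y'e=e$, then
\[
 exye\le e+exy'e+ex'ye.
\]
\end{proposition}

\begin{proof}
Write $c$ for the right side and suppose that $exye\not\le c$. We have
$c^2\le c$ by Lemma~\ref{lem:absorb}.

\smallskip\noindent
\textbf{Step 1.} For any letters $p,q$, the set of words without the
factor $pq$ is closed for $B$.
Send each letter $v$ to $\phi(v)=l_ver_v$. Here $l_q=y+y'$ and
$r_p=x+x'$, while $l_v=y'$ for $v\ne q$ and $r_v=x'$ for $v\ne p$. For a
word $u$, the element $ex'\phi(u)y'e$ is a product of factors $erle$:
one at each end of $u$ and one for each pair of adjacent letters. Every
such factor is at least $e$. A factor arising from $pq$ is at least
$exye$, and every other factor is at most $c$. Hence
$ex'\phi(u)y'e\le c$ exactly when $u$ has no factor $pq$. This proves
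the assertion.

\smallskip\noindent
\textbf{Step 2.} An inequality of $B$.
Take $n$ from Lemma~\ref{lem:local} and put $r=|B|+1$. Choose a graph
with chromatic number exactly $r$ and girth greater than $nr+n^2$. Fix a
proper $r$-colouring, and number the vertices $1,\ldots,N$ so that the
colour classes are consecutive intervals. Put $w=x_0x_1\cdots x_N$ and,
for each edge $ij$ with $i<j$, put
\[
 u_{ij}=x_0\cdots x_{i-1}x_j\cdots x_N.
\]
Given an assignment in $B$, colour $i$ by the value of
$x_0\cdots x_{i-1}$. Some edge $ij$ is monochromatic, and then $u_{ij}$
and $w$ have the same value. Thus $B\models w\le\sum u_{ij}$.

Call a word over $\{x_0,\ldots,x_N\}$ a \emph{path} if each of its
factors of length two is either $x_{i-1}x_i$ or a \emph{jump}
$x_{i-1}x_j$, where $ij$ is an edge and $i<j$. Each jump moves to a later
colour class, so a path has fewer than $r$ jumps. Let $M$ be the set of
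paths from $x_0$ to $x_N$ with an odd number of jumps. It contains every
$u_{ij}$ and does not contain $w$. So $M$ is not closed for $B$.

\smallskip\noindent
\textbf{Step 3.} The language $M$ is $n$-closed for $B$.
Let $v\le\sum_kv_k$ be an inequality of $B$ in at most $n$ variables,
and suppose that all $\sigma(v_k)$ lie in $M$. By Step~1, $\sigma(v)$ is
a path. In $Z$, assign $-1$ to $x_0$ and $1$ to the other letters. This
shows that $\sigma(v)$ contains $x_0$, and similarly it contains $x_N$.
So it is a path from $x_0$ to $x_N$.

Each jump in $\sigma(v)$ or in a $\sigma(v_k)$ lies within the image of
a variable or at the junction of two such images. At most $nr+n^2$ edges
are involved, so they form a forest. Choose
$\chi:\{1,\ldots,N\}\to\{1,-1\}$ taking different values at the two ends
of each of these edges. Assign
\[
 x_0\mapsto\chi(1),\qquad
 x_i\mapsto\chi(i)\chi(i+1)\quad(1\le i<N),\qquad
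 x_N\mapsto\chi(N).
\]
A path from $x_0$ to $x_N$ takes the value $\prod\chi(i)\chi(j)$, where
the product is over its jumps $x_{i-1}x_j$. Hence all $\sigma(v_k)$ take
the value $-1$. As the inequality holds in $Z$, so does $\sigma(v)$, and
therefore $\sigma(v)\in M$.

Steps~2 and~3 contradict Lemma~\ref{lem:local}.
\end{proof}

\begin{corollary}\label{cor:insert}
If $x,p,q\in B$ and $epe=eqe=e$, then $exe\le e+epxqe$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:crossing}, applied to the quadruple $(x,e,e,q)$ in
place of $(x,y,x',y')$, gives $exe\le e+exqe$. Applied to $(e,xq,p,e)$,
it gives $exqe\le e+epxqe$.
\end{proof}

\section{Directed cycles}\label{sec:cycles}

\begin{proposition}\label{prop:cycle}
If a finite loopless digraph $G$ has a directed cycle, then $A(G)$ is
strongly nonfinitely based.
\end{proposition}

\begin{proof}
Suppose that $A(G)\in\Var(B)$, where $B$ is a finitely based finite
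ai-semiring. Then $Z\in\Var(B)$, so Section~\ref{sec:laws} applies. Take
$n$ from Lemma~\ref{lem:local}. Let $\Gamma=(V,E)$ be an orientation of
a graph with chromatic number greater than $|B|$ and girth greater than
$4n$. We show that $L(\Gamma)$ is $n$-closed for $B$ but not closed for
$B$.

\smallskip\noindent
\textbf{Step 1.} The language $L(\Gamma)$ is $n$-closed.
Let $\sigma$ substitute words over $V\cup\{s,d,t\}$ for at most $n$
variables. Let $V_0$ be the set of vertices that begin or end one of
these words, or are adjacent to $s$ in one of them that is live. Then
$|V_0|\le4n$. The label of any live word $\sigma(v)$ has both entries in
$V_0$. Put $\Gamma_0=(V,E\cap V_0^2)$. The languages $L(\Gamma_0)$ and
$L(\Gamma)$ contain the same words of the form $\sigma(v)$.

The digraph $\Gamma_0$ is an oriented forest. It therefore maps
homomorphically to any directed cycle, and hence to $G$. By
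Lemma~\ref{lem:morphism},
$S(\Gamma_0)\in\Var(S(G^\circ))\subseteq\Var(B)$. So $L(\Gamma_0)$ is
closed for $B$, and the assertion follows.

\smallskip\noindent
\textbf{Step 2.} The language $L(\Gamma)$ is not closed.
Regard the vertices and markers as variables. Choose $k\ge2$ such that
all $k$th powers in $B$ are idempotent. Let $e$ be the $k$th power of
the product, in some order, of all nonempty words over $V$ of length at
most $|B|$. For $p,q\in V$, put
\[
 p^-=(epe)^{k-1}p,\qquad q^+=q(eqe)^{k-1},\qquad [p,q]=e\,p^-s\,q^+e.
\]
We claim that $B$ satisfies
\begin{equation}\label{eq:separator}
 ese\,d\,(ete)^2\le
 e\,d\,(ete)^2+\sum_{p\in V}[p,p]\,d\,e+\sum_{(p,q)\in E}[p,q]\,d\,ete.
\end{equation}

Fix an assignment, and use the same notation for words and their values.
The values of the vertices generate a subsemigroup of $B$, and $e$ is an
idempotent in its minimal ideal. Hence $epe$ lies in the maximal
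subgroup at $e$ for each $p\in V$. It follows that
$ep^-e=(epe)^k=e$, and similarly $eq^+e=e$.

Since the chromatic number exceeds $|B|$, there is $(p,q)\in E$ such
that $p$ and $q$ have the same value. Then $[p,p]$ and $[p,q]$ have a
common value $b$. Corollary~\ref{cor:insert} gives $ese\le e+b$, and
Lemma~\ref{lem:absorb} gives $(ete)^2\le e+ete$. Consequently
\[
 ese\,d\,(ete)^2\le e\,d\,(ete)^2+b\,d\,(ete)^2
 \le e\,d\,(ete)^2+b\,d\,e+b\,d\,ete,
\]
which proves~\eqref{eq:separator}.

The first word on the right of~\eqref{eq:separator} has skeleton $dtt$.
The words in the first sum have skeleton $sd$ and label $(p,p)$. Those
in the second have skeleton $sdt$ and label in $E$. All of them lie in
$L(\Gamma)$. The left side has skeleton $sdtt$, so it does not. This
contradicts Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
The variety $\VV_\infty$ is finitely based by Theorem~\ref{thm:fb}, and
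it is contained in $\Var(Z\times S(\UU))$ by
Proposition~\ref{prop:generated}. As $G$ is loopless, $G^\circ$ is
$\infty$-admissible, so $A(G)\in\VV_\infty$.

If $G$ has a directed cycle, apply Proposition~\ref{prop:cycle}.
Otherwise let $h\ge1$ bound the lengths of the directed walks in $G$.
The alternating sequences in $G$ are its directed walks, so $G^\circ$ is
$h$-admissible and $A(G)\in\VV_h$. This variety is finitely based and is
generated by a finite ai-semiring. Thus $A(G)$ is not strongly
nonfinitely based.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $C_m$ be the directed cycle on $\mathbb Z/m\mathbb Z$, with arcs
$(i,i+1)$. We show that a few variables do not suffice to go round a
long cycle.

\begin{proposition}\label{prop:few}
If $m\ge36n+4$, then $A(C_m)$ satisfies every identity of $\VV_m$ in at
most $n$ variables.
\end{proposition}

\begin{proof}
Write $C_m^\circ=(V,E,F)$. Suppose that an inequality~\eqref{eq:ineq} in
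at most $n$ variables fails in $S(C_m^\circ)$. Fix a test that accepts
all $u_i$ and rejects $w$. As $Z\in\VV_m$, it suffices to make the
inequality fail in $S(\XX)$ for an $m$-admissible $\XX$.

Call the first coordinate of a vertex its \emph{residue}. The residue of
$q$ exceeds that of $p$ by $1$ when $(p,q)\in E$, and the residues are
equal when $(p,q)\in F$. Call the label of a reading \emph{split} if the
factor $psq$ is not contained in a single piece. Let $E_0\subseteq E$ be
the set of split labels of readings of the $u_i$ with skeleton $sdt$.
Let $F_0\subseteq F$ be defined likewise with skeleton $sd$.

Consider one of these readings, with label $(p,q)$. Suppose that $q$ is
the first letter of a value $c$ of a variable $x$. At that occurrence,
replace $c$ by any value $c'$ of $x$ with the same skeleton. The new
reading has the same skeleton and the same letter before $s$, and it
also lies in $L(C_m^\circ)$. Therefore $c'$ begins with a vertex having
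the residue of $q$. So this residue is determined by $x$ and the
skeleton of $c$. Allowing also for the first letter of $\beta$, the
right entries that begin a piece have at most $12n+1$ residues.
Symmetrically, the left entries that end a piece have at most $12n+1$
residues.

Every split label has an entry of one of these two kinds, and the
residues of its entries differ by $0$ or $1$. Hence the left entries of
$E_0\cup F_0$ have at most $3(12n+1)<m$ residues. The left entries of an
alternating sequence have consecutive residues. So $(V,E_0,F_0)$ is
$m$-admissible.

Enlarge this pattern to $\XX$ by adding two new vertices $l_{pq}$ and
$r_{pq}$ for each $(p,q)\in V^2$. Put $(l_{pq},r_{pq})$ in the first
relation when $(p,q)\in E$, and in the second when $(p,q)\in F$. Since
$E\cap F=\varnothing$, the pattern $\XX$ is still $m$-admissible.

Now modify the test. Whenever $\alpha$, $\beta$ or a value contains
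exactly one $s$, and this $s$ lies in a factor $psq$ of that word with
$p,q\in V$, replace the factor by $l_{pq}\,s\,r_{pq}$. All readings keep
their skeletons, and a live reading without a label acquires none. A
live reading has at most one piece containing $s$, so split labels are
unchanged. Any other label $(p,q)$ becomes $(l_{pq},r_{pq})$. It follows
that the new test, into $L(\XX)$, accepts all $u_i$ and rejects $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=36n+4$ and
\[
 B_n=Z\times S(\TT_m^\circ),\qquad A_n=B_n\times A(C_m).
\]
The semiring $B_n$ generates $\VV_m$ by
Proposition~\ref{prop:generated}, and is finitely based by
Theorem~\ref{thm:fb}. By Proposition~\ref{prop:few}, $A_n$ and $B_n$
have the same identities in at most $n$ variables. Finally,
$A(C_m)\in\Var(A_n)$, so $A_n$ is strongly nonfinitely based by
Proposition~\ref{prop:cycle}.
\end{proof}

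\section{Further consequences}\label{sec:further}

\subsection{A descending chain}

None of our examples has $S_7$ in its variety, since~\eqref{eq:three}
fails in $S_7$ at $x=y=z=a$. They also show that descending through
strongly nonfinitely based varieties need not lead to a finite
obstruction.

\begin{corollary}\label{cor:chain}
The varieties
\[
 \Var(A(C_2))\supseteq\Var(A(C_4))\supseteq\Var(A(C_8))\supseteq\cdots
\]
are generated by strongly nonfinitely based finite ai-semirings, but no
finite member of their intersection is strongly nonfinitely based. In
particular, infinitely many of the inclusions are proper.
\end{corollary}

\begin{proof}
There is a morphism $C_{2m}^\circ\to C_m$, so the inclusions follow from
Lemma~\ref{lem:morphism}. Let $C$ be an $n$-element member of the
intersection, and choose a power of two $m\ge36n+4$. By
Proposition~\ref{prop:few}, $C$ satisfies the identities of $\VV_m$ in
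$n$ variables. Hence $C\in\VV_m$, and $\VV_m$ is generated by a finitely
based finite ai-semiring.
\end{proof}

\subsection{Arbitrary addition}

Here a \emph{semiring} has a commutative semigroup as its additive
reduct. The passage to additive idempotents used below also appears
in~\cite{WWYW}.

\begin{corollary}\label{cor:general}
Theorems~\ref{thm:main} and~\ref{thm:digraph} remain true when strong
nonfinite basability is understood within the class of all finite
semirings.
\end{corollary}

\begin{proof}
Let $B$ be a finitely based finite semiring. Choose $k\ge1$ with
$2kx=kx$ for all $x\in B$. Then $x\mapsto kx$ is an endomorphism of $B$
whose image $kB$ is an ai-semiring. An identity $u\approx v$ holds in
$kB$ exactly when $ku\approx kv$ holds in $B$. Therefore $\Var(kB)$
consists of the members of $\Var(B)$ that satisfy $x+x\approx x$. This
variety is finitely based and contains every ai-semiring in $\Var(B)$.
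So a finite ai-semiring is strongly nonfinitely based among finite
semirings if and only if it is so among finite ai-semirings.
\end{proof}

\end{document}
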